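\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\DeclareMathOperator{\tw}{tw}
\newcommand{\ta}{\operatorname{tree\text{-}\alpha}}
\newcommand{\C}{\mathcal{C}}
\def\dd{\hbox{-}}

\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox)~\emph{#1}\par\medskip}

\title[Tree independence number at most three]{(Even hole, diamond, pyramid)-free graphs have tree independence number at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl and Vu\v{s}kovi\'c used the central bag method to prove that the tree independence number is bounded on the class $\C$ of ($C_4$, diamond, theta, pyramid, prism, even wheel)-free graphs, which includes all (even hole, diamond, pyramid)-free graphs.

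We give a short, self-contained proof that also yields the best possible bound: every graph in $\C$ has a tree decomposition whose bags are unions of at most three cliques. The decomposition is read off from an auxiliary graph on the maximal cliques, which we show to have treewidth at most two.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges. We identify a set of vertices with the subgraph it induces. A graph is \emph{$\mathcal H$-free} if none of its induced subgraphs is isomorphic to a member of the family $\mathcal H$.

A \emph{tree decomposition} of a graph $G$ is a pair $(T,\varphi)$, where $T$ is a tree and each node $t$ of $T$ carries a \emph{bag} $\varphi(t)\subseteq V(G)$, subject to two conditions:
\begin{enumerate}[(i)]
\item the two ends of each edge of $G$ lie together in some bag;
\item for each $v\in V(G)$, the nodes whose bags contain $v$ form a non-empty subtree of $T$.
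\end{enumerate}
The \emph{treewidth} $\tw(G)$ is the least $k$ for which all bags can be chosen to have at most $k+1$ vertices. The \emph{tree independence number} $\ta(G)$ is the least $k$ for which they can be chosen so that none contains $k+1$ pairwise non-adjacent vertices. Dallard, Milani\v{c} and \v{S}torgel \cite{dms2} introduced the latter parameter with algorithms in mind: when it is bounded, Maximum Weight Independent Set is solvable in polynomial time \cite{dfgkm,dms2}.

The graphs we exclude are as follows. A \emph{hole} is an induced cycle on four or more vertices, and $C_4$ is the hole on four. The \emph{diamond} is $K_4$ minus an edge. An \emph{even wheel} consists of a hole and one further vertex, which has an even number, at least four, of neighbors in the hole. Finally, consider a graph on the vertices of three distinct, internally disjoint paths $P_1,P_2,P_3$, any two of which induce a hole. Let $P_i$ have ends $a_i,b_i$, and suppose that the sets $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$ are disjoint and that each is a single vertex or a triangle. The graph is a \emph{theta}, a \emph{pyramid} or a \emph{prism} according as none, one or both of these sets are triangles.

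Write $\C$ for the class of ($C_4$, diamond, theta, pyramid, prism, even wheel)-free graphs. Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl and Vu\v{s}kovi\'c proved the following.

\begin{theorem}[\cite{ta1}]\label{thm:old}
Some integer $\Gamma$ satisfies $\ta(G)\le\Gamma$ for all $G\in\C$.
\end{theorem}

Our purpose is to give a short proof of this theorem, in a sharp form. Here $\omega(G)$ is the maximum size of a clique of $G$.

\begin{theorem}\label{thm:main}
Every graph $G\in\C$ has a tree decomposition in which each bag is the union of at most three cliques. In particular, $\ta(G)\le 3$ and $\tw(G)\le 3\omega(G)-1$.
\end{theorem}

Every theta, prism and even wheel has an even hole, so Theorem~\ref{thm:main} applies to all (even hole, diamond, pyramid)-free graphs. The bound on $\ta$ is attained even by an (even hole, triangle)-free graph; see Remark~\ref{rem:sharp}. The bound on $\tw$ is a linear form of the main result of \cite{tw4}.

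Here is the plan. Call a hole \emph{clean} if no vertex outside it has two non-adjacent neighbors in it. Section~\ref{sec:attach} shows that if we delete the maximal cliques through the edges of a clean hole, then each remaining component attaches within two consecutive ones. In Section~\ref{sec:lambda} we form a graph on the maximal cliques, joining two of them when they are consecutive along a clean hole. This graph has treewidth at most two, and when $G$ is $2$-connected, the cliques through any one vertex of $G$ induce a connected subgraph of it. A tree decomposition of this graph is then a tree decomposition of $G$ with three cliques in each bag.

\subsection*{Further context}

The proof of Theorem~\ref{thm:old} in \cite{ta1} rests on the central bag method and on a series of lemmas from \cite{tw4}. It orders the wheel centers by an elimination ordering, finds a balanced separator in a central bag, extends that separator using a theorem of Wei{\ss}auer \cite{weissauer}, and converts balanced separators into a tree decomposition. It gives no explicit value of $\Gamma$. None of these steps is needed here, and we assume only textbook facts about tree decompositions and $2$-connected graphs \cite{diestel}. One ingredient we share with that proof is Lemma~\ref{lem:major}(ii), which is due to \cite{tw4} and which we prove again in a few lines.

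The work closest in spirit to ours concerns triangle-free graphs. Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c \cite{cckv} showed how to build (theta, triangle, even wheel)-free graphs by attaching ears along three-vertex paths. Cameron, da Silva, Huang and Vu\v{s}kovi\'c \cite{cshv} deduced that these graphs have treewidth at most five. Martins and Trotignon \cite{mt} recently lowered this to four, for a larger triangle-free class, through a structure theorem with three-vertex paths among its cutsets. Theorem~\ref{thm:attach} is an analogue of these cutsets with maximal cliques in place of edges, and the smaller graph in the proof of Theorem~\ref{thm:tw2} resembles the blocks of decomposition of \cite{mt}.

Star cutsets made of two cliques were used for (even hole, diamond)-free graphs by Kloks, M\"uller and Vu\v{s}kovi\'c \cite{kmv}, and enlarging edges to maximal cliques is a device of \cite{ta1,tw4}. Major vertices and clean holes are standard notions in the study of even holes, in several variants \cite{survey}. Our final step is the known argument that bounds $\ta$ for intersection graphs of connected subgraphs of a graph of bounded treewidth \cite{dms2}. What we add is the auxiliary graph and the direct proof that its treewidth is at most two.

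The layered wheels of Sintiari and Trotignon \cite{st} show that Theorem~\ref{thm:old} fails if diamonds are allowed, and also if even wheels are allowed. For (theta, pyramid, prism)-free graphs in general, the right bound is logarithmic in the number of vertices \cite{ta8}. It is conjectured in \cite{ta1} that $\ta$ is bounded for all (even hole, diamond)-free graphs. We do not address that conjecture: pyramids must be excluded both in Lemma~\ref{lem:jump} and at the end of the proof of Theorem~\ref{thm:tw2}.

\subsection*{Terminology and notation}

Paths are induced unless we say otherwise, whereas cycles need not be. Length counts edges, and $P^*$ is the path $P$ with its ends removed. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$. Put $N[X]=X\cup N(X)$ and, for $H\subseteq V(G)$, put $N_H(X)=N(X)\cap H$. We omit braces around single vertices, and treat an edge as the set of its ends. Two disjoint sets are \emph{anticomplete} if no edge joins them. A \emph{clique cutset} of $G$ is a clique $S$, possibly empty, such that $G\setminus S$ has at least two components.

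Let $H$ be a hole of $G$. A vertex $w\notin H$ is \emph{major} for $H$ if $N_H(w)$ is not a clique. Thus $H$ is clean exactly when it has no major vertex. A \emph{line} of $G$ is a maximal clique with at least two vertices.

\section{Tools}

\subsection{Clique cutsets}

We begin with the usual gluing argument.

\begin{lemma}\label{lem:glue}
If $G$ has a clique cutset, then it has two proper induced subgraphs $G_1,G_2$ such that any tree decompositions of $G_1$ and $G_2$ combine into a tree decomposition of $G$ with the same bags.
\end{lemma}

\begin{proof}
Let $S$ be the cutset and $D$ a component of $G\setminus S$. Take $G_1=D\cup S$ and $G_2=G\setminus D$. By the Helly property for subtrees, each of the two decompositions has a node whose bag contains $S$. Join these two nodes by an edge.
\end{proof}

\subsection{Lines}

The next two lemmas use only the absence of $C_4$ and the diamond.

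\begin{lemma}\label{lem:lines}
Let $G\in\C$.
\begin{enumerate}[\rm(i)]
\item Two non-adjacent vertices have at most one common neighbor. Hence, if a major vertex for a hole $H$ has non-adjacent neighbors $x,y\in H$, then both paths of $H$ between $x$ and $y$ have length at least three.
\item Each edge $xy$ lies in a unique line, denoted $K(xy)$, which consists of $x$, $y$ and their common neighbors. Hence distinct lines share at most one vertex.
\item If distinct lines $K,L$ share a vertex $v$, then $K\setminus v$ is anticomplete to $L\setminus v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two non-adjacent vertices and two of their common neighbors would induce a $C_4$ or a diamond, which proves (i). By (i), the common neighbors of $x$ and $y$ are pairwise adjacent, which proves (ii). For (iii), if $x\in K\setminus v$ were adjacent to $y\in L\setminus v$, then $y\in K(vx)=K$, so $K$ and $L$ would share two vertices.
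\end{proof}

\begin{lemma}\label{lem:shortest}
If $G\in\C$ has no clean hole, then the vertex set of every cycle of $G$ is a clique.
\end{lemma}

\begin{proof}
Otherwise, let $H$ be a shortest cycle whose vertex set is not a clique. A chord $e$ would split $H$ into two shorter cycles, both contained in the clique $K(e)$. So $H$ has no chord, and is a hole. Some vertex $w\notin H$ therefore has non-adjacent neighbors $x,y\in H$. By Lemma~\ref{lem:lines}(i), replacing a path of $H$ between $x$ and $y$ by $x\dd w\dd y$ gives a shorter cycle through $x$ and $y$, a contradiction.
\end{proof}

\subsection{Holes}

We need one lemma about major vertices and one about clean holes.

\begin{lemma}\label{lem:major}
Let $H$ be a hole of a graph $G\in\C$.
\begin{enumerate}[\rm(i)]
\item Every major vertex for $H$ has an odd number of neighbors in $H$, and so at least three.
\item Any two adjacent major vertices for $H$ have a common neighbor in $H$.
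\end{enumerate}
\end{lemma}

\begin{proof}
A major vertex with exactly two neighbors in $H$ gives a theta, and one with a larger even number gives an even wheel. This proves (i).

Suppose that $c,d$ are adjacent major vertices with no common neighbor in $H$. Call a path $S$ of $H$ a \emph{sector} if it has length at least two and the neighbors of $c$ in $S$ are exactly its ends. Then $S\cup c$ is a hole, and each neighbor of $d$ in $H$ lies in the interior of exactly one sector. If $d$ has a neighbor in $S^*$, then $d$ is major for $S\cup c$. By (i), it has an odd number of neighbors in this hole; one is $c$, and the rest lie in $S^*$. Thus $d$ has an even number of neighbors in the interior of every sector, and hence in $H$. This contradicts (i).
\end{proof}

\begin{lemma}\label{lem:jump}
Let $H$ be a clean hole of a graph $G\in\C$. Let $Q$ be a path in $G\setminus H$ such that both ends of $Q$ have neighbors in $H$, and $Q^*$ is anticomplete to $H$. Then $N_H(Q)$ is a clique.
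\end{lemma}

\begin{proof}
Let $A$ and $B$ be the neighborhoods in $H$ of the ends of $Q$. Each is a vertex or an edge of $H$. Suppose that $A\cup B$ is not a clique; in particular, the ends of $Q$ are distinct. If $A$ and $B$ are disjoint, then $H\cup Q$ is a theta, a pyramid or a prism, according as none, one or both of them are edges. Otherwise they are distinct edges with a common end $c$. Then $(H\setminus c)\cup Q$ is a hole in which $c$ has exactly four neighbors, and we have an even wheel.
\end{proof}

\section{Attachments to a clean hole}\label{sec:attach}

Let $H$ be a clean hole of a graph $G\in\C$. The \emph{lines of $H$} are the lines $K(e)$ with $e\in E(H)$, and $H^+$ denotes their union. Since $H$ is a clean hole, for each $e\in E(H)$ we have
\[
K(e)\cap H=e,\qquad\text{and}\qquad N_H(u)=e\ \text{ for all }u\in K(e)\setminus H. \tag{$*$}
\]
In particular, the lines of $H$ are distinct, and the lines of two disjoint edges of $H$ are disjoint.

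\begin{lemma}\label{lem:inside}
Let $H$ be a clean hole of a graph $G\in\C$. Every line contained in $H^+$ is a line of $H$.
\end{lemma}

\begin{proof}
It suffices to show that each edge $uw$ with $u,w\in H^+$ lies in a line of $H$. We may assume that $u\in K(e)\setminus H$ for some $e\in E(H)$. If $w\in H$, then $w\in e$ by $(*)$. If $w\in K(f)\setminus H$ with $f\in E(H)$, then Lemma~\ref{lem:jump}, applied to $u\dd w$, shows that $e\cup f$ is a clique, so $e=f$.
\end{proof}

We can now describe how the rest of the graph attaches to $H^+$.

\begin{theorem}\label{thm:attach}
Let $H$ be a clean hole of a graph $G\in\C$, and let $D$ be a component of $G\setminus H^+$. Then $N(D)\subseteq K(xv)\cup K(vy)$ for some path $x\dd v\dd y$ of $H$.
\end{theorem}

\setcounter{tbox}{0}
\begin{proof}
Put $F=N[D]\setminus H$. It is enough to show that $N_H(F)$ is contained in a path $x\dd v\dd y$ of $H$. Indeed, a vertex of $N(D)\cap H$ then lies on this path, and by $(*)$ a vertex of $N(D)\setminus H$ lies in $K(xv)$ or $K(vy)$. So suppose that there is no such path.

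List $F$ as $u_1,\dots,u_m$, with the vertices of $D$ first, so that each $u_j$ with $j>1$ has an earlier neighbor in $D$. Let $F_j=\{u_1,\dots,u_j\}$. Any two vertices of $F_j$ are joined by a path in $F_j$ with interior in $D$.

\sta{\label{st:four}For some $j$, the set $N_H(F_j)$ is a four-vertex path $a\dd c\dd d\dd b$ of $H$.}

As $H$ is clean, the first non-empty set $N_H(F_j)$ is a vertex or an edge. Now suppose that $N_H(F_{j-1})\ne\emptyset$ and that $u_j$ has a neighbor in $H$. Apply Lemma~\ref{lem:jump} to a shortest path in $F_j$ from $u_j$ to another vertex with a neighbor in $H$. It gives a clique of $H$ that contains $N_H(u_j)$ and meets $N_H(F_{j-1})$. Thus each later step adds at most one vertex to $N_H(F_j)$, and keeps this set connected. The last set has at least four vertices, so one of the sets has exactly four. Since $|H|\ge5$, this proves \eqref{st:four}.

\medskip

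Fix this $j$. Choose a shortest path $Q=q_1\dd\cdots\dd q_k$ in $F_j$ such that $q_1$ is adjacent to $a$, $q_k$ is adjacent to $b$, and $Q^*\subseteq D$. Since $H$ is clean, $k\ge2$. By minimality, $N_Q(a)=\{q_1\}$ and $N_Q(b)=\{q_k\}$. Hence $H'=(H\setminus\{c,d\})\cup Q$ is a hole.

\sta{\label{st:both}Both $c$ and $d$ are major for $H'$.}

Let $i>1$ be minimum such that $q_i$ has a neighbor in $H$. By Lemma~\ref{lem:jump} and \eqref{st:four}, the set $N_H(\{q_1,\dots,q_i\})$ is a clique in $\{a,c,d,b\}$ that contains $a$, so it is a subset of $\{a,c\}$. As $q_i$ is not adjacent to $a$, it is adjacent to $c$. Thus $a$ and $q_i$ are non-adjacent neighbors of $c$ in $H'$. The argument for $d$ is symmetric, and \eqref{st:both} follows.

\medskip

By Lemma~\ref{lem:major}(ii), $c$ and $d$ have a common neighbor $q\in H'$, and $q\in K(cd)\setminus H$. Then $q\notin Q^*$, because $Q^*\subseteq D$ is disjoint from $H^+$. Also $q\ne q_1,q_k$, because $N_H(q)=\{c,d\}$ by $(*)$. This is a contradiction.
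\end{proof}

\section{From clean holes to tree decompositions}\label{sec:lambda}

For $G\in\C$, define a graph $\Lambda(G)$ as follows. Its vertices are the lines of $G$, and for every clean hole $H$ and every path $x\dd v\dd y$ of $H$, it has an edge joining $K(xv)$ to $K(vy)$. We say that $H$ \emph{witnesses} this edge. Adjacent lines share exactly one vertex, so the lines of a clean hole induce a cycle of $\Lambda(G)$.

\begin{lemma}\label{lem:connected}
Let $G\in\C$, and let $v$ be a non-isolated vertex such that $G\setminus v$ is connected. Then the lines containing $v$ induce a connected subgraph of $\Lambda(G)$.
\end{lemma}

\begin{proof}
Suppose that these lines split into two non-empty classes with no edge of $\Lambda(G)$ between them. Let $A$ and $B$ be the unions of the two classes, with $v$ removed. By Lemma~\ref{lem:lines}, $A$ and $B$ partition $N(v)$ and are anticomplete. Let $P$ be a shortest path in $G\setminus v$ from $A$ to $B$, with ends $a\in A$ and $b\in B$. Then $H=P\cup v$ is a hole. It is not clean, since $K(av)$ and $K(vb)$ are non-adjacent in $\Lambda(G)$. So some $w\notin H$ has non-adjacent neighbors $x,y\in H$.

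If $x,y\in P$, then by Lemma~\ref{lem:lines}(i) we can shorten $P$ by passing through $x\dd w\dd y$. So we may assume that $x=v$ and, by symmetry, that $w\in A$. By Lemma~\ref{lem:lines}(i), the subpath of $P$ from $a$ to $y$ has length at least two. Replacing it by the edge $wy$ gives a shorter route from $A$ to $B$ in $G\setminus v$, a contradiction.
\end{proof}

Next we observe that a clean hole cannot cross two intersecting lines.

\begin{lemma}\label{lem:cross}
Let $G\in\C$, let $K,L$ be distinct lines with a common vertex $v$, and let $D$ be a component of $G\setminus(K\cup L)$. Let $H$ be a clean hole, one of whose lines meets $D$. Then $H\subseteq D\cup K\cup L$, and every line of $H$ other than $K$ and $L$ meets $D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lines}(iii), an edge with both ends in $K\cup L$ has $K$ or $L$ as its line. Now some edge of $H$ lies in a line that meets $D$. This line is contained in $D\cup K\cup L$ and is neither $K$ nor $L$, so the edge has an end in $D$. Thus $H$ meets $D$.

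Note that $K\cup L\subseteq N[v]$. If $v\notin H$, then $H\cap(K\cup L)$ is a clique, since $H$ is clean. If $v\in H$, then it is a path through $v$ with at most three vertices. Either way, $H\setminus(K\cup L)$ is connected, and so lies in $D$. The last assertion now follows from the first sentence of the proof.
\end{proof}

The following is the main result of this section.

\begin{theorem}\label{thm:tw2}
For every $G\in\C$, we have $\tw(\Lambda(G))\le2$.
\end{theorem}

\setcounter{tbox}{0}
\begin{proof}
Let $G$ be a counterexample with as few vertices as possible, and let $\Theta$ be a minimal induced subgraph of $\Lambda(G)$ with treewidth at least three. By Lemma~\ref{lem:glue}, $\Theta$ has no clique cutset. So $\Theta$ is $2$-connected, and it is not a cycle. Let $Z$ be the set of vertices of $G$ that have degree two and belong to no line of $\Theta$.

\sta{\label{st:ear}Every clean hole $H$ of $G$ has at most three vertices outside $Z$.}

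The lines of $H$ induce a cycle of $\Lambda(G)$, so some line of $\Theta$ is not a line of $H$. By Lemma~\ref{lem:inside}, this line meets a component $D$ of $G\setminus H^+$. By Theorem~\ref{thm:attach}, there is a path $x\dd v\dd y$ of $H$ such that $N(D)\subseteq K\cup L$, where $K=K(xv)$ and $L=K(vy)$. In particular, $D$ is a component of $G\setminus(K\cup L)$.

Let $\mathcal D$ be the set of lines that meet $D$. By Lemma~\ref{lem:cross}, all neighbors in $\Lambda(G)$ of members of $\mathcal D$ belong to $\mathcal D\cup\{K,L\}$. Since $K$ and $L$ are adjacent, and $\Theta$ meets $\mathcal D$ and has no clique cutset, it follows that $V(\Theta)\subseteq\mathcal D\cup\{K,L\}$. Hence every line of $\Theta$ is contained in $D\cup K\cup L$.

Let $G'$ be the subgraph of $G$ induced by $D\cup K\cup L\cup H$. Each line of $\Theta$ is a line of $G'$. Each edge of $\Theta$ is witnessed by a clean hole that lies in $G'$: for $KL$ take $H$, and for the other edges use Lemma~\ref{lem:cross}. These holes remain clean in $G'$, so $\Theta$ is a subgraph of $\Lambda(G')$. By minimality, $G'=G$.

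Now let $z\in H\setminus\{x,v,y\}$. Then $z\notin D\cup K\cup L$, so $z$ is in no line of $\Theta$ and has no neighbor in $D$. By $(*)$, it has no neighbor in $(K\cup L)\setminus H$ either. Thus $z\in Z$, which proves \eqref{st:ear}.

\sta{\label{st:common}Some vertex $v$ of $G$ belongs to all lines of $\Theta$.}

By Lemma~\ref{lem:major}(i), no vertex of $Z$ is major for any hole. So a clean hole of $G\setminus Z$ would be clean in $G$, contrary to \eqref{st:ear}. By Lemma~\ref{lem:shortest}, every cycle of $G\setminus Z$ therefore has a clique as its vertex set.

Suppose that two neighbors in $\Theta$ of a line $L\in V(\Theta)$ meet $L$ in different vertices $u,u'$. Since $\Theta\setminus L$ is connected and adjacent lines intersect, $u$ and $u'$ are joined by a path, not necessarily induced, all of whose edges lie in lines of $\Theta\setminus L$. Adding the edge $uu'$ gives a cycle of $G\setminus Z$. Its vertex set is a clique, and so lies in $K(uu')=L$. But then an edge of the path lies in two lines, which is impossible.

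Hence all neighbors of $L$ in $\Theta$ meet $L$ in the same vertex $v_L$. Adjacent lines $L,M$ of $\Theta$ satisfy $v_L=v_M$, and $\Theta$ is connected, so \eqref{st:common} follows.

\medskip

By Lemma~\ref{lem:lines}, the cliques $L\setminus v$ with $L\in V(\Theta)$ are pairwise disjoint and anticomplete, and by definition they avoid $Z$. For each edge $LM$ of $\Theta$, choose a clean hole $H$ that witnesses it, and put $P_{LM}=H\setminus v$. This is a path of length at least three from $L\setminus v$ to $M\setminus v$. Its two ends and $v$ lie outside $Z$, so $P_{LM}^*\subseteq Z$ by \eqref{st:ear}. As the vertices of $Z$ have degree two, $P_{LM}^*$ is a component of $Z$ whose only neighbors in $G$ are the ends of $P_{LM}$. In particular, different edges of $\Theta$ give different components of $Z$.

Since $\Theta$ is $2$-connected and not a cycle, it has two vertices $K,K'$ joined by three internally disjoint paths, not necessarily induced. In each of them, replace every edge $LM$ by $P_{LM}$. Whenever two consecutive pieces end at different vertices of the same line, join those vertices by the edge between them. We obtain three induced paths $P_1,P_2,P_3$ of $G$, each of length at least three, where $P_i$ runs from some $a_i\in K\setminus v$ to some $b_i\in K'\setminus v$. By the previous paragraph, their interiors are pairwise disjoint, and the only further edges among their vertices lie in the cliques $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$.

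If exactly two of $a_1,a_2,a_3$ coincide, extend the third path by one edge so that it too begins at their common vertex. Do the same for $b_1,b_2,b_3$. Now, on each side, the ends of the three paths form a single vertex or a triangle, and any two of the paths induce a hole. So $G$ has an induced theta, pyramid or prism, a contradiction.
\end{proof}

It remains to deduce the main theorem, which we repeat for convenience.

\begin{mainagain}
Every graph $G\in\C$ has a tree decomposition in which each bag is the union of at most three cliques. In particular, $\ta(G)\le 3$ and $\tw(G)\le 3\omega(G)-1$.
\end{mainagain}

\begin{proof}
By induction and Lemma~\ref{lem:glue}, we may assume that $G$ has at least two vertices and no clique cutset. Then Lemma~\ref{lem:connected} applies to every vertex. By Theorem~\ref{thm:tw2}, $\Lambda(G)$ has a tree decomposition $(T,\psi)$ with at most three lines in each bag. For $t\in V(T)$, let $\varphi(t)$ be the union of the lines in $\psi(t)$.

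Every edge of $G$ lies in a line, and hence in some $\varphi(t)$. For $v\in V(G)$, we have $v\in\varphi(t)$ exactly when $\psi(t)$ meets the set of lines containing $v$. This set is non-empty and connected in $\Lambda(G)$, so the nodes in question form a non-empty subtree of $T$. Thus $(T,\varphi)$ is the required tree decomposition of $G$.
\end{proof}

We close by showing that the constant cannot be lowered. The example is a \emph{full daisy} in the terminology of \cite{mt}; a graph of this kind already appears in \cite{cckv}.

\begin{remark}\label{rem:sharp}
There is an (even hole, triangle)-free graph $G$ with $\ta(G)=3$.
\end{remark}

\begin{proof}
Start with a hole $h_1\dd\cdots\dd h_7\dd h_1$, with indices modulo $7$. For each $i$, add a path $J_i$ of length ten from $h_{i-1}$ to $h_{i+1}$ through new vertices, and join its middle vertex to $h_i$. Call the resulting graph $G$.

An induced cycle that contains $h_i$ and meets $J_i^*$ consists of $h_i$ and one half of $J_i$, so it has length seven. Any other induced cycle is made of edges of the original hole and whole paths $J_i$, and avoids $h_i$ whenever it uses $J_i$. Such a cycle goes around the original hole exactly once, without reversing direction. Its length is therefore $7+8k$, where $k$ is the number of paths $J_i$ it uses. Thus $G$ has no even hole and no cycle of length less than seven. In particular, $G\in\C$, and so $\ta(G)\le3$.

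Shrinking each $J_i$ to an edge $h_{i-1}h_{i+1}$ gives a $4$-regular minor of $G$, so $\tw(G)\ge4$. Hence every tree decomposition of $G$ has five vertices in a common bag. These induce a forest, so three of them are pairwise non-adjacent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ta1}
T.~Abrishami, B.~Alecu, M.~Chudnovsky, S.~Hajebi, S.~Spirkl and K.~Vu\v{s}kovi\'c,
Tree independence number I. (Even hole, diamond, pyramid)-free graphs,
\emph{J. Graph Theory} 106 (2024); arXiv:2305.16258.

\bibitem{tw4}
T.~Abrishami, M.~Chudnovsky, S.~Hajebi and S.~Spirkl,
Induced subgraphs and tree decompositions IV. (Even hole, diamond, pyramid)-free graphs,
\emph{Electron. J. Combin.} 30 (2023); arXiv:2203.06775.

\bibitem{cshv}
K.~Cameron, M.~V.~G.~da Silva, S.~Huang and K.~Vu\v{s}kovi\'c,
Structure and algorithms for (cap, even hole)-free graphs,
\emph{Discrete Math.} 341 (2018), 463--473.

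\bibitem{ta8}
M.~Chudnovsky, J.~Codsi, Ajaykrishnan E~S, D.~Lokshtanov and I.~Maier,
Tree-independence number VIII. 3PC-free graphs have logarithmic tree-independence number,
arXiv:2610.28865 (2026).

\bibitem{cckv}
M.~Conforti, G.~Cornu\'ejols, A.~Kapoor and K.~Vu\v{s}kovi\'c,
Triangle-free graphs that are signable without even holes,
\emph{J. Graph Theory} 34 (2000), 204--220.

\bibitem{dfgkm}
C.~Dallard, F.~V.~Fomin, P.~A.~Golovach, T.~Korhonen and M.~Milani\v{c},
Computing tree decompositions with small independence number,
\emph{ICALP 2024}, LIPIcs 297, 51:1--51:18.

\bibitem{dms2}
C.~Dallard, M.~Milani\v{c} and K.~\v{S}torgel,
Treewidth versus clique number. II. Tree-independence number,
\emph{J. Combin. Theory Ser. B} 164 (2024), 404--442.

\bibitem{diestel}
R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

\bibitem{kmv}
T.~Kloks, H.~M\"uller and K.~Vu\v{s}kovi\'c,
Even-hole-free graphs that do not contain diamonds: a structure theorem and its consequences,
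\emph{J. Combin. Theory Ser. B} 99 (2009), 733--800.

\bibitem{mt}
B.~Martins and N.~Trotignon,
(Even hole, triangle)-free graphs revisited,
arXiv:2604.01816 (2026).

\bibitem{st}
N.~L.~D.~Sintiari and N.~Trotignon,
(Theta, triangle)-free and (even hole, $K_4$)-free graphs. Part 1: Layered wheels,
\emph{J. Graph Theory} 97 (2021), 475--509.

\bibitem{survey}
K.~Vu\v{s}kovi\'c,
Even-hole-free graphs: a survey,
\emph{Appl. Anal. Discrete Math.} 4 (2010), 219--240.

\bibitem{weissauer}
D.~Wei{\ss}auer,
In absence of long chordless cycles, large tree-width becomes a local phenomenon,
\emph{J. Combin. Theory Ser. B} 139 (2019), 342--352.

\end{thebibliography}

\end{document}
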